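\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\treemu}{\mathsf{tree}\text{-}\mu}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\we}{\mathsf{wt}}
\newcommand{\prune}{\mathsf{prune}}
\newcommand{\CMSO}{\mathsf{CMSO}_2}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}

\title{Sparse induced subgraphs and induced matching treewidth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
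A graph has \emph{induced matching treewidth} at most $k$ if it has a tree decomposition in which no bag meets all edges of an induced matching of size $k+1$.
Bodlaender, Fomin, and Korhonen showed that in such an $n$-vertex graph, a maximum-weight induced subgraph that has treewidth at most $w$ and satisfies a $\CMSO$-sentence $\Phi$ can be found in time $f(k,w,|\Phi|)\cdot n^{\OO(kw^2)}$, where $f$ is computable.
This confirmed a conjecture of Lima, Milanič, Muršič, Okrasa, Rzążewski, and Štorgel.

We give a short proof of this theorem.
The original proof enumerates the possible intersections of the optimal solution with each bag, and then builds a tree decomposition of the solution during the dynamic programming.
We replace both steps by one exchange argument, which also lowers the running time to $f(k,w,|\Phi|)\cdot n^{\OO(kw)}$.
\end{abstract}

\section{Introduction}

A tree decomposition with large bags can still support dynamic programming, provided that solutions interact with each bag in a limited way.
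Yolov~\cite{Yol18} found that excluding large induced matchings at the bags is one such limitation.
For a set $B$ of vertices of a graph $G$, let $\mu(B)$ be the maximum size of an induced matching of $G$ in which every edge has an endpoint in $B$.
For a tree decomposition $\Tc$, let $\mu(\Tc)$ be the largest value of $\mu$ on a bag.
The least value of $\mu(\Tc)$ over the tree decompositions of $G$ is the \emph{induced matching treewidth} $\treemu(G)$.
It is bounded on graphs of bounded treewidth, and also on cliques and bicliques.

To use such a parameter, we must be able to find a good decomposition and to solve problems on it.
For the first task, Dallard, Fomin, Golovach, Korhonen, and Milanič~\cite{DFG24} gave an $8$-approximation that runs in polynomial time for fixed width.
For the second, Yolov~\cite{Yol18} solved \textsc{Maximum-Weight Independent Set}, and Lima, Milanič, Muršič, Okrasa, Rzążewski, and Štorgel~\cite{LMM24} solved \textsc{Maximum-Weight Induced Forest}.
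Lima et al.\ conjectured that the following common generalization is also polynomial-time solvable when $\treemu(G)$, $w$, and $|\Phi|$ are bounded.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textsc{Maximum-Weight Induced Subgraph of Bounded Treewidth}\\[2pt]
\textbf{Input:} A graph $G$, weights $\we\colon V(G)\to\mathbb{R}$, an integer $w$, and a $\CMSO$-sentence $\Phi$.\\
\textbf{Task:} Call $X\subseteq V(G)$ a \emph{solution} if $\tw(G[X])\le w$ and $G[X]\models\Phi$. Find a solution of maximum weight.
}}
\end{center}

Bodlaender, Fomin, and Korhonen~\cite{BFK25} proved the conjecture, with running time $f(k,w,|\Phi|)\cdot n^{\OO(kw^2)}$ when $\treemu(G)\le k$.
Their theorem has since been applied to several classes that exclude an induced minor~\cite{MRS26}.
Their proof, the only one we know of, has three parts.
The first lists the possible intersections of the optimal solution with a bag, using a pumping argument for so-called dangling vertices.
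The second constructs an ``inner'' tree decomposition of the solution, of width $\OO(kw^2)$, that follows the given decomposition.
The third is a dynamic program, with six kinds of nodes, that builds the inner decomposition and runs an automaton on it.

\subsection{Our contribution}

We prove the theorem of~\cite{BFK25} without any of these three parts, and with a smaller exponent.

\begin{theorem}\label{the:main}
There are a computable function $f$ and an algorithm with the following behavior.
The input is an $n$-vertex graph $G$, weights $\we\colon V(G)\to\mathbb{R}$, integers $k$ and $w$, and a $\CMSO$-sentence $\Phi$.
In time $f(k,w,|\Phi|)\cdot n^{\OO(kw)}$, the algorithm outputs a solution of maximum weight, or correctly reports that there is no solution, or correctly reports that $\treemu(G)>k$.
\end{theorem}

As in~\cite{BFK25}, weights may be negative, and they are only added and compared.
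In exponents, $k$ and $w$ are read as being at least $1$.

The proof consists of a covering lemma (Lemma~\ref{lem:signatures}), an exchange argument (Lemma~\ref{lem:prune}), and a short induction.
It cites no result proved in~\cite{BFK25}.
Its external ingredients are Bodlaender's treewidth algorithm and four results that the original proof also imports: the approximation algorithm above, Yolov's lemma on maximal independent sets, Courcelle's theorem with its compositional form, and the definability of bounded treewidth in $\CMSO$.

\paragraph{Earlier ideas that we use.}
From~\cite{BFK25}, which builds on~\cite{LMM24}, we take the observation that $\OO(kw)$ vertices cover all edges of a solution at a bag, and the idea of applying Yolov's lemma to what remains.
Like~\cite{BFK25}, we also break ties to make the optimum unique.

The closest precedent for our dynamic program is the algorithm of Bergougnoux, Korhonen, and Razgon~\cite{BKR23} for \textsc{Feedback Vertex Set} on graphs of bounded one-sided mim-width.
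It belongs to the representative-set framework of~\cite{BK21,BDJ23}; see also~\cite{JKT20} for the use of vertex covers of cuts.
That algorithm keeps one best partial solution for each choice of a small vertex cover of the cut, a certificate that no other edge crosses the cut, and a connectivity pattern on the cover.
We follow this scheme, with $\CMSO$-types (used as in, e.g.,~\cite{GLP21,LMM24,LPR26}) in place of connectivity patterns.
The certificates of~\cite{BKR23} depend on one-sided mim-width, and we obtain ours from Yolov's lemma instead, handling one color class at a time as they do.
Guessing a suitable superset of a part of the solution, rather than the part itself, is in the spirit of the container method of~\cite{ACP24}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} collects standard facts.
Section~\ref{sec:signatures} proves the covering lemma and Section~\ref{sec:dp} gives the dynamic program.
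Theorem~\ref{the:main} is deduced in Section~\ref{sec:final}, and Section~\ref{sec:conclusions} discusses an extension.

\section{Overview}\label{sec:overview}

Let $X^*$ be the optimal solution, and let $A$ be the set of vertices that occur only strictly below some node of the decomposition.
We maintain a list of subsets of $A$ that contains $X^*\cap A$.
Combining the lists of the children is trivial, so the only issue is to keep the lists short.

The edges of $G[X^*]$ that leave $A$ are covered by a set $C\subseteq X^*$ of $\OO(kw)$ vertices.
We would like to replace $X^*\cap A$ by any set $Y\subseteq A$ that has the same logical type with boundary $C$.
The obstacle is that $Y\setminus C$ may have neighbors in $X^*\setminus(A\cup C)$.
To rule this out, we do not need to know which vertices of the bag belong to $X^*$.
It suffices to know a set $L\subseteq A$ that contains $(X^*\cap A)\setminus C$ and has no such neighbors, and to require $Y\subseteq C\cup L$.
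Yolov's lemma provides $n^{\OO(kw)}$ candidates for $L$.
We keep the best set $Y$ for each choice of $C$, $L$, and the type.

The pairs $(C,L)$ are discarded as soon as a list has been pruned, and types are computed from scratch from the stored vertex sets.
Thus the choices made at different nodes need not be consistent with each other, which is why no inner tree decomposition is needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ that have a neighbor in $A$.
The union of two graphs is formed by taking the union of their vertex sets and of their edge sets.
We write tree decompositions as $\Tc=(T,\bag)$.
A rooted tree decomposition is \emph{nice} if the root and the leaves have empty bags, and every non-leaf node $t$ is one of the following:
\begin{itemize}
\item an \emph{introduce node}, with one child $s$ and $\bag(t)=\bag(s)\cup\{v\}$ for some $v\notin\bag(s)$;
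\item a \emph{forget node}, with one child $s$ and $\bag(t)=\bag(s)\setminus\{v\}$ for some $v\in\bag(s)$;
\item a \emph{join node}, with two children whose bags both equal $\bag(t)$.
\end{itemize}
Any tree decomposition can be converted in polynomial time into a nice one whose bags are subsets of the original bags, so the conversion does not increase $\mu(\Tc)$.
We also use that treewidth does not increase under taking minors, and that graphs of treewidth at most $w$ are properly $(w+1)$-colorable.
See~\cite[Chapter~7]{CFK15} for these facts.

\subsection{Logic}

The logic $\CMSO$ quantifies over vertices, edges, and sets of either, and can test incidence, membership, equality, and the size of a set modulo a constant~\cite{CE12}.
The length of a formula includes these constants in unary.
We need three classical results.

\begin{lemma}[\cite{LA91}]\label{lem:twformula}
From an integer $w$ one can compute a $\CMSO$-sentence $\Phi_w$ that holds exactly in the graphs of treewidth at most $w$.
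\end{lemma}

\begin{lemma}[\cite{Cou90,Bod96}]\label{lem:courcelle}
Given a graph $H$, an integer $w$, a $\CMSO$-formula $\varphi(x_1,\dots,x_c)$, and vertices $v_1,\dots,v_c$ of $H$, one can test whether $\tw(H)\le w$ and, if so, whether $H\models\varphi(v_1,\dots,v_c)$.
This takes time $g(w,|\varphi|)\cdot|V(H)|^{\OO(1)}$ for a computable function $g$.
\end{lemma}

\begin{lemma}[Composition~\cite{Cou90,CE12}]\label{lem:composition}
From a $\CMSO$-sentence $\Psi$ and an integer $c\ge0$ one can compute a finite set $\Gamma_{\Psi,c}$ of $\CMSO$-formulas $\varphi(x_1,\dots,x_c)$ with the following property.
Let $H$, $H'$, and $K$ be graphs such that
\[V(H)\cap V(K)=V(H')\cap V(K)=\{v_1,\dots,v_c\},\]
where $v_1,\dots,v_c$ are distinct and pairwise non-adjacent in $K$.
If the same formulas of $\Gamma_{\Psi,c}$ hold at $(v_1,\dots,v_c)$ in $H$ and in $H'$, then $H\cup K\models\Psi$ if and only if $H'\cup K\models\Psi$.
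\end{lemma}

Here $\Gamma_{\Psi,c}$ is the set of formulas in normal form whose quantifier rank and moduli are bounded by those of $\Psi$.
For this formulation, see \cite[Proposition~8]{GLP21} or \cite[Section~2.3]{LPR26}.

\section{Cut signatures}\label{sec:signatures}

In this section we construct the pairs $(C,L)$ from the overview.
The construction does not depend on the weights or on $\Phi$.

\begin{definition}[\textbf{Signature}]\label{def:signature}
Let $A,X\subseteq V(G)$.
An \emph{$A$-signature} of $X$ is a pair $(C,L)$ with $L\subseteq A$ such that
\begin{enumerate}
\item[(1)] $C\subseteq X$,
\item[(2)] $X\cap A\subseteq C\cup L$, and
\item[(3)] there is no edge between $L$ and $X\setminus(A\cup C)$.
\end{enumerate}
\end{definition}

Our tool for finding signatures is Yolov's lemma.

\begin{lemma}[\cite{Yol18}]\label{lem:yolov}
Given an $n$-vertex graph $G$, an integer $k$, and $B\subseteq V(G)$ with $\mu(B)\le k$, one can compute in time $n^{\OO(k)}$ a family $\Ic(B)$ of $n^{\OO(k)}$ subsets of $B$ that contains $I\cap B$ for every maximal independent set $I$ of $G$.
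\end{lemma}

\begin{lemma}\label{lem:signatures}
Given an $n$-vertex graph $G$, integers $k$ and $w$, and $A\subseteq V(G)$ with $\mu(N(A))\le k$, one can compute in time $n^{\OO(kw)}$ a family $\Sc(A)$ of $n^{\OO(kw)}$ pairs $(C,L)$, each with $|C|\le 2k(w+1)$, that contains an $A$-signature of every $X\subseteq V(G)$ with $\tw(G[X])\le w$.
\end{lemma}

\begin{proof}
Let $B=N(A)$, and let $\Sc(A)$ consist of all pairs
\[\bigl(C,\ A\setminus N(S_0\cap\dots\cap S_w)\bigr),\]
where $C\subseteq V(G)$, $|C|\le 2k(w+1)$, and $S_0,\dots,S_w\in\Ic(B)$.
The bounds on size and time follow from Lemma~\ref{lem:yolov}.
Now let $X\subseteq V(G)$ satisfy $\tw(G[X])\le w$.

\emph{Choosing $C$.}
Among the edges of $G[X]$ that have an endpoint in $B$, take an inclusion-wise maximal matching $M$, and let $C$ be its set of endpoints.
Then (1) holds.
Contracting $M$ in $G[C]$ gives a graph of treewidth at most $w$ whose vertices are the edges of $M$.
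In a proper $(w+1)$-coloring of this graph, each color class is an induced matching of $G$ whose edges all meet $B$, so it has size at most $k$.
Hence $|C|=2|M|\le 2k(w+1)$.

\emph{Choosing $L$.}
Let $R=(X\cap B)\setminus C$.
By the maximality of $M$, no vertex of $R$ has a neighbor in $X\setminus C$.
Partition $(X\cap A)\setminus C$ into independent sets $P_0,\dots,P_w$, some possibly empty.
Each set $P_i\cup R$ is independent, so it extends to a maximal independent set $I_i$ of $G$.
Put
\[S=(I_0\cap B)\cap\dots\cap(I_w\cap B)\qquad\text{and}\qquad L=A\setminus N(S).\]
Then $(C,L)\in\Sc(A)$ and $R\subseteq S$, and $L$ is the set of vertices of $A$ with no neighbor in $S$.

Since $P_i$ and $S$ both lie in the independent set $I_i$, we have $P_i\subseteq L$ for every $i$, which proves~(2).
A vertex of $X\setminus(A\cup C)$ with a neighbor in $A$ lies in $B$, hence in $R\subseteq S$, and so it has no neighbor in $L$.
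This proves~(3).
\end{proof}

\section{Dynamic programming}\label{sec:dp}

This section solves the problem when a decomposition is given.
Throughout, $f$ denotes a computable function of $k$, $w$, and $|\Phi|$, which may increase from one occurrence to the next.

\begin{lemma}\label{lem:dp}
Given an instance $(G,\we,w,\Phi)$, an integer $k$, and a tree decomposition $\Tc=(T,\bag)$ of $G$ with $\mu(\Tc)\le k$, one can find a solution of maximum weight, or determine that there is none, in time $f\cdot n^{\OO(kw)}\cdot|V(T)|^{\OO(1)}$.
\end{lemma}

Fix the instance, and let $\Psi=\Phi\wedge\Phi_w$ with $\Phi_w$ from Lemma~\ref{lem:twformula}.
A set $X$ is then a solution exactly when $G[X]\models\Psi$.

Identify $V(G)$ with $\{1,\dots,n\}$.
We say that a set $Y$ is \emph{better} than a different set $Y'$ if $\we(Y)>\we(Y')$, or if the weights are equal and the largest vertex in the symmetric difference of $Y$ and $Y'$ belongs to $Y$.
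This is a total order on the subsets of $V(G)$, and
\begin{equation}\label{eq:order}
\text{if $Y$ is better than $Y'$ and $Z\cap(Y\cup Y')=\emptyset$, then $Y\cup Z$ is better than $Y'\cup Z$.}
\end{equation}
When a solution exists, $X^*$ denotes the best one.

\subsection{Pruning}

For $Y,C\subseteq V(G)$, the \emph{$C$-type} of $Y$ is the set of formulas of $\Gamma_{\Psi,|C|}$ that hold in $G[Y\cup C]$ at the vertices of $C$, listed in increasing order.

\begin{lemma}\label{lem:prune}
Given $A\subseteq V(G)$ with $\mu(N(A))\le k$ and a family $\Fc$ of subsets of $A$, one can compute in time $f\cdot n^{\OO(kw)}\cdot(|\Fc|+1)$ a subfamily $\prune(A,\Fc)\subseteq\Fc$ of size at most $f\cdot n^{\OO(kw)}$ such that, if $X^*$ exists and $X^*\cap A\in\Fc$, then $X^*\cap A\in\prune(A,\Fc)$.
\end{lemma}

\begin{proof}
For every pair $(C,L)\in\Sc(A)$, consider the sets $Y\in\Fc$ that satisfy
\begin{equation}\label{eq:fit}
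C\cap A\subseteq Y\subseteq C\cup L\qquad\text{and}\qquad\tw(G[Y\cup C])\le w.
\end{equation}
Group these sets by their $C$-type, and put the best set of each group into $\prune(A,\Fc)$.
As $|C|\le 2k(w+1)$, there are at most $f$ groups for each pair.
By Lemma~\ref{lem:courcelle}, testing~\eqref{eq:fit} and computing the $C$-type take time $f\cdot n^{\OO(1)}$ for each set.
Together with Lemma~\ref{lem:signatures}, this gives the bounds on size and time.

Suppose that $Y^*=X^*\cap A$ belongs to $\Fc$, and let $Z=X^*\setminus A$.
Take an $A$-signature $(C,L)\in\Sc(A)$ of $X^*$.
By (1) and (2) of Definition~\ref{def:signature}, the set $Y^*$ satisfies~\eqref{eq:fit} for this pair.
Let $Y$ be the set kept from the group of $Y^*$.
We show that $Y=Y^*$.

Let $K$ be the graph $G[Z\cup C]$ with the edges inside $C$ removed.
Since $Y\subseteq A$ is disjoint from $Z$, the graphs $G[Y\cup C]$ and $K$ share exactly the vertices of $C$.
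We have $C\subseteq Y\cup Z$, because $C\cap A\subseteq Y$ and $C\setminus A\subseteq Z$.
Moreover, $Y\setminus C\subseteq L$, so by (3) no edge joins $Y\setminus C$ to $Z\setminus C$.
The same statements hold for $Y^*$.
Therefore
\[G[Y\cup Z]=G[Y\cup C]\cup K\qquad\text{and}\qquad G[X^*]=G[Y^*\cup C]\cup K.\]
The sets $Y$ and $Y^*$ have the same $C$-type and $G[X^*]\models\Psi$, so Lemma~\ref{lem:composition} shows that $Y\cup Z$ is a solution.
If $Y\ne Y^*$, then $Y$ is better than $Y^*$, and by~\eqref{eq:order} the solution $Y\cup Z$ is better than $X^*$.
This contradicts the choice of $X^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dp}}

\begin{proof}
We may assume that $\Tc$ is nice.
For a node $t$, let $A_t$ be the set of vertices that occur in a bag of the subtree rooted at $t$ but not in $\bag(t)$.
These vertices occur in no bag outside that subtree, so $N(A_t)\subseteq\bag(t)$ and $\mu(N(A_t))\le k$.

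Going from the leaves to the root, we compute $\Rc_t=\prune(A_t,\Fc_t)$, where $\Fc_t$ is given by the following table.
The children of $t$ are denoted by $s$ and $s'$.
\[
\begin{array}{l|l|l}
\text{node } t & A_t & \Fc_t\\ \hline
\text{leaf} & \emptyset & \{\emptyset\}\\
\text{introduce} & A_s & \Rc_s\\
\text{forget } v & A_s\cup\{v\} & \Rc_s\cup\{Y\cup\{v\} : Y\in\Rc_s\}\\
\text{join} & A_s\cup A_{s'} & \{Y\cup Y' : Y\in\Rc_s,\ Y'\in\Rc_{s'}\}
\end{array}
\]

Suppose that $X^*$ exists.
In each row, if $X^*\cap A_u\in\Rc_u$ for every child $u$ of $t$, then $X^*\cap A_t\in\Fc_t$, and hence $X^*\cap A_t\in\Rc_t$ by Lemma~\ref{lem:prune}.
By induction this holds at the root $r$, where $A_r=V(G)$, and so $X^*\in\Rc_r$.
It therefore suffices to test every member of $\Rc_r$ with Lemma~\ref{lem:courcelle} and return the best one that is a solution.
If none of them is a solution, then no solution exists.

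Every $\Rc_t$ has at most $f\cdot n^{\OO(kw)}$ members, and the size of $\Fc_t$ is at most quadratic in this bound.
So each node is processed in time $f\cdot n^{\OO(kw)}$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}\label{sec:final}

It remains to find the decomposition.
The next result is stated in~\cite{DFG24} for tree-independence number.
It carries over to $\treemu$ by a reduction of Yolov~\cite{Yol18}; see also~\cite{LMM24}.

\begin{lemma}[\cite{DFG24}]\label{lem:decomposition}
Given an $n$-vertex graph $G$ and an integer $k$, one can in time $2^{\OO(k^2)}n^{\OO(k)}$ find a tree decomposition $\Tc$ of $G$ with $\mu(\Tc)\le 8k$ or correctly report that $\treemu(G)>k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Run the algorithm of Lemma~\ref{lem:decomposition}.
If it reports that $\treemu(G)>k$, we are done.
Otherwise it outputs a decomposition $\Tc$ with $\mu(\Tc)\le 8k$ and at most $2^{\OO(k^2)}n^{\OO(k)}$ nodes, and we apply Lemma~\ref{lem:dp} with $8k$ in place of $k$.
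The total time is $f(k,w,|\Phi|)\cdot n^{\OO(kw)}$ for a computable function~$f$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have reduced the theorem of Bodlaender, Fomin, and Korhonen to an exchange argument across a single cut.
This form of the proof also adapts to a problem raised in the conclusions of~\cite{BFK25}.
There, the goal is to maximize the weight of $X_1\cup\dots\cup X_c$, where each $G[X_i]$ must have treewidth at most $w_i$ and satisfy a sentence $\Phi_i$, and the sets may be required to be pairwise disjoint.

For this problem, let $w=\max_i w_i$ and store $c$-tuples of subsets of $A$, taking unions and intersections coordinatewise.
Compare tuples by the weight of their union, and break ties by the symmetric-difference rule in the first coordinate where they differ.
Adding the same tuple of subsets of $V(G)\setminus A$ preserves this order.
At a forget node, add $v$ to any set of coordinates, or to at most one if disjointness is required.
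When pruning, choose a pair from $\Sc(A)$ for each coordinate, impose~\eqref{eq:fit} in each coordinate, and group by the $c$ types, the $i$-th taken with respect to $\Phi_i\wedge\Phi_{w_i}$.
The exchange in Lemma~\ref{lem:prune} then applies to each coordinate separately, and it preserves disjointness, which is a condition on individual vertices.
So both versions can be solved in time $n^{\OO(ckw)}$ times a computable function of $c$, $k$, $w$, and the lengths of the sentences.

We leave open whether the product in the exponent of Theorem~\ref{the:main} is necessary.
Can the problem be solved in time $f(k,w,|\Phi|)\cdot n^{\OO(k+w)}$?

\end{document}
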